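\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\fpt}{fpt}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The Splitting-Order Criterion for Perfectoid Purity]
{A Short Proof of the Splitting-Order Criterion for Perfectoid Purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

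\begin{document}

\begin{abstract}
Yoshikawa proved that a hypersurface $A/f$ in an unramified regular local ring is
perfectoid pure when its splitting-order sequence stays below $p$, and that the
sequence then gives the base $p$ digits of the perfectoid pure threshold of $p$.
We give a short proof of this theorem, for any regular local ring with a finite
Frobenius lift. The proof rests on one congruence for the powers
$(f^\flat)^{p^n-1}$ in the tilt of a perfectoid cover of $A$, which follows by
induction from the binomial theorem. We also note that the converse of the
criterion fails for every odd prime.
\end{abstract}

\maketitle

\section{Introduction}

Perfectoid purity was introduced in \cite{BMP} as the mixed characteristic
counterpart of $F$-purity, and it has since been extended to pairs \cite{CFM}.
For hypersurfaces in characteristic $p$, $F$-purity is decided by Fedder's
criterion \cite{Fed}. In mixed characteristic, Yoshikawa first obtained a
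sufficient condition from quasi-$F$-splitting \cite{Yos25a}, and then a more
general one from the \emph{splitting-order sequence} \cite{Yos25b}. The latter
also computes a threshold, and it has been applied to lifts of rational double
points \cite{TY} and to smooth projective hypersurfaces \cite{Yos26}. The purpose
of this paper is to give a short proof of it.

We begin with the setting, which is kept throughout. Let $(A,\m)$ be a regular
local ring with $p\in\m$, and let $\phi\colon A\to A$ be a finite ring map lifting
the Frobenius of $\ov A:=A/p$. The basic example is $W(k)[[x_1,\dots,x_N]]$, with
$k$ perfect and $\phi(x_i)=x_i^p$. Fix $f\in\m$ such that the sequence $p,f$ is
regular, and put
\[
R:=A/f,\qquad \Delta:=\frac{f^p-\phi(f)}{p}.
\]
Call $\alpha\in\Z[1/p]_{\ge0}$ \emph{admissible} if, for some expression
$\alpha=i/p^e$, there are a perfectoid $R$-algebra $P$ and $\varpi\in P$ with
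$\varpi^{p^e}=p$ for which the $R$-linear map $R\to P$, $1\mapsto\varpi^i$, is
pure. Thus $R$ is \emph{perfectoid pure} exactly when $0$ is admissible. In that
case the \emph{perfectoid pure threshold} $\ppt(R,p)$ is the supremum of the
admissible numbers.

Let $u$ generate the $F_*\ov A$-module $\Hom_{\ov A}(F_*\ov A,\ov A)$, and write
$\m^{[p^n]}$ for the Frobenius powers of the maximal ideal of $\ov A$. Following
\cite[\S1]{Yos25b}, for $0\le l_1,\dots,l_{n-1}\le p-1$ and $0\le l_n\le p$
consider the ideals $I(l_n):=f^{p-l_n}\ov A$ and
\[
I(l_1,\dots,l_n):=f^{p-1-l_1}\,u\bigl(F_*(\Delta^{l_1}I(l_2,\dots,l_n))\bigr)
+f^{p-l_1}\ov A .
\]
The \emph{splitting-order sequence} of $f$ is given by $s_0:=0$ and
\[
s_n:=\max\{0\le s\le p\mid I(s_1,\dots,s_{n-1},s)\subseteq\m^{[p]}\}
\]
until the value $p$ occurs, after which it is constant. We put
$\sigma_n:=\sum_{i=1}^n s_i/p^i$.

\begin{theoremA}[{Yoshikawa \cite[Theorems A and 4.7]{Yos25b}}]\label{thmA}
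Suppose that $s_n\le p-1$ for all $n$. Then $R$ is perfectoid pure, and
\[
\ppt(R,p)=\sum_{n\ge1}\frac{p-1-s_n}{p^n}.
\]
\end{theoremA}

\noindent
We deduce this from a statement about one perfectoid cover $B$ of $A$, which
contains compatible $p$-power roots of $p$ and $f$ (Notation~\ref{cover}).

\begin{theoremA}[Theorem~\ref{membership}]\label{thmB}
Suppose that $s_n\le p-1$ for all $n$. For $n\ge0$ and
$\alpha\in\Z[1/p]_{\ge0}$, we have $p^\alpha f^{1-1/p^n}\in\m B$ if and only if
$\alpha+\sigma_n\ge1$.
\end{theoremA}

\noindent
The idea is as follows. In the tilt of $B$, the elements $T=p^\flat$ and
$y=f^\flat$ satisfy $y=f-Th$, where $h^p$ is close to $\Delta$. We follow the
lowest-order term in $T$ of $y^{p^n-1}$ modulo $\m^{[p^n]}$, using
\[
y^{p^n-1}=\bigl(y^{p^{n-1}-1}\bigr)^p\cdot\sum_{j=0}^{p-1}T^jh^jf^{p-1-j}.
\]
The first summand that survives is the one with $j=s_n$. This is
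Proposition~\ref{key}.

The proof in \cite{Yos25b} constructs modules $Q_{f,(l_1,\dots,l_n)}$ generalizing
truncated Witt vectors modulo $p$. It compares them with their analogues over a
perfect prism, follows a socle class through their local cohomology, and appeals
to the adjunction arguments of \cite[\S6]{BMP}. A duality computation then links
the modules to the ideals $I(l_1,\dots,l_n)$. We work with the ideals directly, so
the modules and all the statements about them are not needed, and a colon ideal
computation takes the place of adjunction. Our only deep input is Andr\'e's
flatness lemma, on which \cite{Yos25b} also relies. No result of \cite{Yos25b} is
assumed.

Several ingredients come from earlier work. Lemma~\ref{elements} is
\cite[Corollary~5.3]{Yos25b}, reproved here. A prismatic form of Lemma~\ref{root},
and the idea of absorbing its error term with a power of $y$, occur in the proof
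of \cite[Lemma~4.3]{Yos25b}. Theorem~\ref{thmB} is a variant of
\cite[Theorem~4.6]{Yos25b}. The work closest in method is that of Yamaguchi
\cite{Yam}. He proves $p$-th root formulae in $A^+$ that are finer than
Lemma~\ref{root} (see \cite[\S3]{Yam}) and expands fractional powers of $f$ with
them. For $p=2$ he bounds plus-pure thresholds in this way by splitting-order
sequences \cite[\S5.2]{Yam}. Finally, Proposition~\ref{purity} is a form of known
principles; compare \cite[\S6]{BMP}, \cite[Proposition~2.8]{BJP}, and the test
perfectoids of \cite[\S2]{Yos25a}. Our contribution is the induction in
Proposition~\ref{key}, which works for all $p$ and yields the whole theorem.

\section{Preliminaries}

This section lists the facts that we quote and sets up the ring in which the
computation takes place.

\subsection{Conventions and standard facts}\label{facts}
Perfectoid rings are those of \cite[Definition~3.5]{BMS}, and all completions are
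$p$-adic. If $P\to P'$ is $p$-completely faithfully flat, then every
$P/p^m\to P'/p^m$ is faithfully flat, and $P'$ is $p$-torsion-free when $P$ is.
\emph{Syntomic} means flat, finitely presented and a local complete intersection.

\begin{enumerate}
\item[(F1)] A complete $p$-torsion-free ring $P$ with an element $\pi$ such that
$\pi^p=p$ is perfectoid if Frobenius induces a bijection $P/\pi\to P/p$
\cite[Lemma~3.10]{BMS}.

\item[(F2)] Perfectoid rings are reduced. A completed tensor product of perfectoid
rings over a perfectoid ring is perfectoid. So is the completion of
$P/(g^{1/p^\infty})$, when $P$ is perfectoid and $g\in P$ has compatible $p$-power
roots \cite[\S2.1.3 and Proposition~2.1.11]{CS}.

\item[(F3)] Let $P$ be a $p$-torsion-free perfectoid ring with compatible roots
$p^{1/p^i}$. In the perfect ring $P^\flat:=\varprojlim_F P/p$, the element
$T:=(p^{1/p^i})_{i\ge0}$ is a nonzerodivisor. The $i$-th projection
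$\pi_i\colon P^\flat\to P/p$ is surjective with kernel $(T^{p^i})$
\cite[\S2.1.2]{CS}.

\item[(F4)] (Andr\'e's flatness lemma.) Let $P$ be perfectoid, and let $S$ be a
filtered colimit of faithfully flat syntomic $P$-algebras. Then $S$ maps to a
perfectoid ring $P'$ such that $P\to P'$ is $p$-completely faithfully flat
\cite[Proposition~7.11 and the proof of Theorem~7.14]{BS}; cf.~\cite{And}.

\item[(F5)] Let $R$ be a Noetherian local ring and $E$ the injective hull of its
residue field. A linear map $R\to M$ is pure if and only if $E\to E\otimes_RM$ is
injective \cite[Lemma~2.1(e)]{HH}.
\end{enumerate}

\noindent
In the basic example $A=W(k)[[x_1,\dots,x_N]]$, we use (F4) only to adjoin
$p$-power roots of elements, so the statement of \cite[Theorem~7.14]{BS} suffices.

\subsection{A perfectoid cover and its tilt}
The map $\phi$ is a finite local map between regular local rings of the same
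dimension, so it is free and syntomic. In particular $F_*\ov A$ is a finite free
$\ov A$-module, and $\ov A$ is regular by Kunz's theorem. The ring
$A_\perf:=\varinjlim_\phi A$ is faithfully flat over $A$, and $\phi$ extends to an
automorphism of it lifting the Frobenius of the perfect ring $A_\perf/p$.

\begin{notation}\label{cover}
Let $A_\infty$ be the completion of $A_\perf[X^{1/p^\infty}]/(X-p)$, and write
$p^\alpha$ for the class of $X^\alpha$. This ring is $p$-torsion-free, and
\[
A_\infty/p^\varepsilon=(A_\perf/p)[X^{1/p^\infty}]/(X^\varepsilon)
\qquad(\varepsilon\in\Z[1/p],\ 0<\varepsilon\le1).
\]
Hence it is perfectoid by (F1). Using (F4), fix a $p$-completely faithfully flat
perfectoid $A_\infty$-algebra $B$ with compatible roots $f^{1/p^n}$. Then $B$ is
$p$-torsion-free, and for $m\ge1$ and $\varepsilon$ as above,
\begin{equation}\label{flat}
A/p^m\to B/p^m\quad\text{and}\quad \ov A\to B/p^\varepsilon
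\quad\text{are faithfully flat.}
\end{equation}
In $B^\flat$, put $T:=(p^{1/p^i})_{i\ge0}$ and $y:=(f^{1/p^i})_{i\ge0}$. We make
$B^\flat$ an $\ov A$-algebra by $a\mapsto(\phi^{-i}(a))_{i\ge0}$, and we keep the
names $f$ and $\Delta$ for their images. By (F3), $\pi_0$ induces isomorphisms of
$\ov A$-algebras $B^\flat/T^\varepsilon\simeq B/p^\varepsilon$.
\end{notation}

\begin{lemma}\label{root}
There is $h\in B^\flat$ such that $y=f-Th$ and
$h^p\equiv\Delta\pmod{(T^p,Ty)}$.
\end{lemma}

\begin{proof}
Since $\pi_0(f)=\pi_0(y)$, we can write $f=y+Th$. Let $c\in B$ lift $\pi_1(h)$.
Applying $\pi_1$ gives $\phi^{-1}(f)\equiv f^{1/p}+p^{1/p}c \pmod{pB}$. The $p$-th
powers of the two sides agree modulo $p^2$, so
\[
f+p\,\phi^{-1}(\Delta)=\phi^{-1}(f)^p\equiv f+p\,c^p
\pmod{(p^2,\ p\cdot p^{1/p}f^{1/p})B}.
\]
Subtracting $f$ and dividing by $p$, we see that $\pi_1(\Delta-h^p)$ is a multiple
of $\pi_1(Ty)$. The lemma follows because $\pi_1$ is surjective with kernel
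$(T^p)$.
\end{proof}

\section{Splitting-order sequences in the tilt}

We first replace the ideals $I(l_1,\dots,l_n)$ by single elements. These elements
then reappear in the leading terms of the powers $y^{p^n-1}$, which gives
Theorem~\ref{thmB}.

\begin{notation}\label{ge}
Put $e_0:=1$. For $n\ge1$, define elements of $\ov A$ by
\[
g_n:=e_{n-1}^{\,p}\,\Delta^{s_{n-1}}\quad(\text{if }s_{n-1}\le p-1),\qquad
e_n:=g_n\,f^{p-1-s_n}\quad(\text{if }s_n\le p-1).
\]
We also put $\nu_n:=p^n\sigma_n$, so that $\nu_0=0$ and $\nu_n=p\nu_{n-1}+s_n$.
\end{notation}

\begin{lemma}\label{elements}
If $n\ge1$ and $s_{n-1}\le p-1$, then
\[
s_n=\max\{0\le s\le p\mid g_nf^{p-s}\in\m^{[p^n]}\}.
\]
Consequently, for every $n\ge0$ with $s_n\le p-1$,
\begin{equation}\label{en}
fe_n\in\m^{[p^n]}\qquad\text{and}\qquad e_n\notin\m^{[p^n]}.
\end{equation}
\end{lemma}

\begin{proof}
For ideals $J,K$ of $\ov A$, the inclusion $u(F_*J)\subseteq K$ says that every
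linear form on the free module $F_*\ov A$ sends $F_*J$ into $K$. It is therefore
equivalent to $J\subseteq K^{[p]}$, as in \cite{Fed}.

Fix $s$, and put $J_i:=I(s_i,\dots,s_{n-1},s)$ for $1\le i\le n$. For $i<n$, the
definitions give
\[
g_iJ_i=u\bigl(F_*(g_{i+1}J_{i+1})\bigr)+g_if^{p-s_i}\ov A,
\]
and $g_if^{p-s_i}\in\m^{[p^i]}$ by induction on $n$. Hence
$g_iJ_i\subseteq\m^{[p^i]}$ if and only if
$g_{i+1}J_{i+1}\subseteq\m^{[p^{i+1}]}$. Since $g_1=1$ and $J_n=f^{p-s}\ov A$, the
formula follows. Taking $s=s_n$ and $s=s_n+1$ gives \eqref{en} for $n\ge1$, and
the case $n=0$ is clear.
\end{proof}

\begin{proposition}\label{key}
Let $h$ be as in Lemma~\ref{root}. For every $n\ge0$ with $s_n\le p-1$,
\[
y^{p^n-1}\equiv T^{\nu_n}h^{s_n}e_n\pmod{(\m^{[p^n]},\,T^{\nu_n+1})B^\flat}.
\]
\end{proposition}

\begin{proof}
For $n=0$ both sides are $1$. Let $n\ge1$, and compute in
$B^\flat/\m^{[p^n]}B^\flat$. Raising the congruence for $n-1$ to the $p$-th power
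and multiplying by $y^{p-1}$, we get
\[
y^{p^n-1}\equiv T^{p\nu_{n-1}}\,(h^p)^{s_{n-1}}\,e_{n-1}^{\,p}\,y^{p-1}
\pmod{T^{p\nu_{n-1}+p}}.
\]
By \eqref{en}, we have $e_{n-1}^{\,p}y^p\equiv(fe_{n-1})^p=0\pmod{T^p}$. So
$e_{n-1}^{\,p}y^{p-1}$ multiplies the ideal $(T^p,Ty)$ into $(T^p)$, and
Lemma~\ref{root} lets us replace $h^p$ by $\Delta$ above. Expanding
$y^{p-1}=(f-Th)^{p-1}$, with $\binom{p-1}{j}\equiv(-1)^j \pmod p$, we obtain
\[
y^{p^n-1}\equiv T^{p\nu_{n-1}}g_n\,y^{p-1}
=\sum_{j=0}^{p-1}T^{p\nu_{n-1}+j}\,h^j\,g_nf^{p-1-j}
\pmod{T^{p\nu_{n-1}+p}}.
\]
The terms with $j<s_n$ are multiples of $fe_n$, so they vanish by \eqref{en}. The
terms with $j>s_n$ are divisible by $T^{\nu_n+1}$, and so is the modulus, because
$s_n\le p-1$. The remaining term is $T^{\nu_n}h^{s_n}e_n$.
\end{proof}

\begin{theorem}[Theorem~\ref{thmB}]\label{membership}
Suppose that $s_n\le p-1$ for all $n$. For $n\ge0$ and
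$\alpha\in\Z[1/p]_{\ge0}$,
\[
p^\alpha f^{1-1/p^n}\in\m B\iff\alpha+\sigma_n\ge1 .
\]
\end{theorem}

\begin{proof}
As $B^\flat$ is perfect, we may take $p^n$-th roots in Proposition~\ref{key}. This
gives $w\in B^\flat$ with
\[
y^{1-1/p^n}\equiv T^{\sigma_n}w\pmod{\m B^\flat},\qquad
w^{p^n}\equiv h^{s_n}e_n\pmod{TB^\flat}.
\]
Under $B/\m B\simeq B^\flat/(\m,T)B^\flat$, the class of $p^\alpha f^{1-1/p^n}$
corresponds to that of $T^{\alpha+\sigma_n}w$. It is zero if
$\alpha+\sigma_n\ge1$.

Suppose that it is zero although $\varepsilon:=1-\alpha-\sigma_n>0$. The element
$T$ is a nonzerodivisor on $B^\flat$, and $\Tor_1^{\ov A}(A/\m,B^\flat/T)=0$ by
\eqref{flat}. Hence $T$ is a nonzerodivisor on $B^\flat/\m B^\flat$. Cancelling
$T^{\alpha+\sigma_n}$, we find $w\in(\m,T^\varepsilon)B^\flat$. Since
$h^p\equiv\Delta\pmod T$, in the ring
$B^\flat/T^\varepsilon\simeq B/p^\varepsilon$ we have
\[
g_{n+1}=(h^{s_n}e_n)^p=w^{p^{n+1}}\in\m^{[p^{n+1}]}\cdot B/p^\varepsilon .
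\]
Now \eqref{flat} gives $g_{n+1}\in\m^{[p^{n+1}]}$. This contradicts \eqref{en},
because $g_{n+1}$ divides $e_{n+1}$.
\end{proof}

\section{Perfectoid purity versus ideal membership}

It remains to express admissibility by the membership problem just solved. This
step places no condition on the splitting-order sequence.

\begin{proposition}\label{purity}
A number $\alpha\in\Z[1/p]_{\ge0}$ is admissible if and only if
$p^\alpha f^{1-1/p^n}\notin\m B$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Let $P_0$ be the completion of $B/(f^{1/p^\infty})$, a perfectoid $R$-algebra by
(F2). We show that each condition is equivalent to the purity of the map
$\mu\colon R\to P_0$, $1\mapsto p^\alpha$.

Choose a system of parameters $f,p,z_2,\dots,z_d$ of $A$. For $t\ge1$, put
$\q_t:=(p^t,z_2^t,\dots,z_d^t)$, and let $\theta_t\in A$ lift a generator of the
socle of $A/(\q_t,f)$. Since $R$ is Gorenstein, the injective hull of its residue
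field is $\varinjlim_t R/\q_tR$. So by (F5), for an element $v$ of an $R$-module
$M$,
\begin{equation}\label{socle}
R\xrightarrow{1\mapsto v}M\text{ is pure}\iff
\theta_tv\notin\q_tM\text{ for all }t .
\end{equation}

\emph{Step 1. The membership condition.}
By \eqref{flat}, $B/\q_tB$ is flat over $A/\q_t$. Hence $f$ is a nonzerodivisor on
$B/\q_tB$, and $((\q_t,f)B:\theta_t)=\m B$. Therefore
\begin{align*}
\theta_tp^\alpha\in(\q_t,f^{1/p^n})B
&\iff\theta_tp^\alpha f^{1-1/p^n}\in(\q_t,f)B\\
&\iff p^\alpha f^{1-1/p^n}\in\m B .
\end{align*}
As $P_0/\q_tP_0=B/(\q_t,f^{1/p^\infty})B$, we conclude from \eqref{socle} that
$\mu$ is pure if and only if $p^\alpha f^{1-1/p^n}\notin\m B$ for all $n$.

\emph{Step 2. Admissibility.}
If $\mu$ is pure, then $\alpha$ is admissible by definition. Conversely, let
$(P,\varpi)$ witness the admissibility of $\alpha=i/p^e$. The ring
\[
S:=(P\otimes_AA_\perf)[X^{1/p^\infty}]/(X^{1/p^e}-\varpi)
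\]
is a filtered colimit of finite free syntomic $P$-algebras. Take $S\to P'$ as in
(F4). Then $P'$ is an $A_\infty$-algebra in which $p^\alpha=\varpi^i$. Put
$P'':=P'\widehat\otimes_{A_\infty}B$. Each map $P/p^t\to P''/p^t$ is faithfully
flat, so $\theta_t\varpi^i\notin\q_tP$ implies $\theta_tp^\alpha\notin\q_tP''$.
The ring $P''$ is complete, it is reduced by (F2), and $f=0$ in it. Hence
$B\to P''$ factors through $P_0$. Thus $\theta_tp^\alpha\notin\q_tP_0$ for all
$t$, and $\mu$ is pure by \eqref{socle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{membership} and Proposition~\ref{purity}, a number
$\alpha\in\Z[1/p]_{\ge0}$ is admissible exactly when $\alpha<1-\sigma_n$ for all
$n$. Since $\sigma_n\le1-1/p^n$, the number $0$ is admissible, so $R$ is
perfectoid pure. The sequence $\sigma_n$ is nondecreasing, and therefore
\[
\ppt(R,p)=1-\lim_{n\to\infty}\sigma_n=\sum_{n\ge1}\frac{p-1-s_n}{p^n}.\qedhere
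\]
\end{proof}

\section{Examples}

We close with two examples, neither of which is needed above. In the first, the
hypothesis of Theorem~\ref{thmA} holds automatically. The second shows that this
hypothesis is not necessary for perfectoid purity.

\begin{example}[{cf.~\cite[Theorem~5.4]{Yos25b}}]
Suppose that $\Delta$ is a unit. If $e_{n-1}\notin\m^{[p^{n-1}]}$, then
$g_n\notin\m^{[p^n]}$ by the faithful flatness of Frobenius. So
Lemma~\ref{elements} shows inductively that $s_n\le p-1$ for all $n$. Moreover,
$e_n$ is a unit multiple of $f^{p^n-1-\nu_n}$. By \eqref{en}, $p^n-1-\nu_n$ is the
largest $r$ with $f^r\notin\m^{[p^n]}$. Dividing by $p^n$ and passing to the
limit, we recover Yoshikawa's equality $\ppt(R,p)=\fpt(\ov A,f)$ with the $F$-pure
threshold.
\end{example}

\begin{example}
Let $p$ be odd, $A=\Z_p[[x]]$, $\phi(x)=x^p$ and $f=x(x-p)$. In $\ov A$ we have
$f=x^2$ and $\Delta=x^p$. Hence $s_1=(p-1)/2\ge1$, $e_1=x^{p-1}$ and
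$g_2=x^{p(p-1+s_1)}\in\m^{[p^2]}$. By Lemma~\ref{elements}, $s_2=p$.

Nevertheless $R$ is perfectoid pure. Choose $B$ with compatible roots of both $x$
and $x-p$, and take their products as the roots of $f$. The sequence $p,x$ is
regular on the $p$-adically separated ring $B$, hence so are $x,p$ and $x,x-p$.
For $q=p^n$, the elements $a=x^{1/q}$ and $b=(x-p)^{1/q}$ then form a regular
sequence generating a proper ideal. Thus
\[
f^{1-1/q}=(ab)^{q-1}\notin(a^q,b^q)B=\m B,
\]
and Proposition~\ref{purity} applies with $\alpha=0$. So
\cite[Question~1.1]{Yos25b} has a negative answer for every odd $p$.
\end{example}

\end{document}
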